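\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\width}{\operatorname{width}}

\begin{document}

\title{The Freiheitssatz and virtually Haken Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Masters, Menasco and Zhang
for a tunnel number one knot manifold to have large cyclic covers.
Their surface needs to be checked on only one side, and in only one
cover; the Freiheitssatz does the rest. This lowers their bound on the
covering degree from $\max\{m+k-1,2k-2\}$ to $m+k-1$. We also prove
their theorem on virtually Haken Dehn fillings, with the same
improvement.
\end{abstract}

\section{Introduction}

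This paper concerns a method of Masters, Menasco and Zhang
\cite{MMZ1,MMZ2} for finding closed essential surfaces in cyclic covers.
One starts with a \textit{knot manifold}, that is, a compact, connected,
orientable 3-manifold bounded by one torus. It is assumed to have
\textit{tunnel number one}, so that it is built from a genus two
handlebody and one 2-handle. The main theorem of \cite{MMZ2} says that
if the 2-handle passes a finite test, the $m$-lift condition, then every
cyclic cover beyond an explicit degree is irreducible and contains a
closed essential surface.

In the $n$-fold cover the candidate surface has two sides, $X_n$ and
$Y_n$, and the proof of incompressibility in \cite{MMZ2} has three
parts. The first treats $Y_n$ for the smallest $n$, by handle addition.
The second treats $Y_n$ for larger $n$, by an induction which rests on
Brown's theorem and Stallings' fibering theorem. The third treats $X_n$,
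by a study of disks in a compression body, and needs an additional lower
bound on $n$.

We shall see that the first part is enough. Up to a free factor,
$\pi_1Y_n$ is a segment of the chain of amalgamated products which
Magnus \cite{Mag} associated to a 1-relator group, and such a segment
injects into the whole group. So a surface which is incompressible in
$Y_n$ is automatically incompressible in the $n$-fold cover, and in
every higher one. The second and third parts disappear, and so does the
additional bound on $n$.

The plan of finding a surface in a compact piece of the infinite cyclic
cover and projecting it to finite covers is due to Freedman and Freedman
\cite{FF}, and was made quantitative by Cooper and Long \cite{CL}. Their
pieces are cut out by incompressible Seifert surfaces. Magnus's chain
already appears in \cite[Corollary 3.2]{MMZ2}, where it serves to show
that certain subgroups are free. Our contribution is to apply it to the
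surface group itself. The handle addition argument of Lemma
\ref{inside} is the one in \cite[Section 7]{MMZ2}. We give it in full,
and no result of that paper is assumed.

For other uses of lifted Heegaard surfaces, see \cite{Z}; for more on
Heegaard splittings and 1-relator groups, see \cite{Mas}.

\section{Notation and statement of results}

Write $P[\mathcal{S}]$ for a 3-manifold $P$ with 2-handles attached,
whose cores are the disks in $\mathcal{S}$. A 3-manifold is
\textit{large} if it contains a closed \textit{essential} surface: one
which is orientable, of positive genus, incompressible, and not
parallel to a boundary component. A family $\mathcal{C}$ of disjoint
curves on the boundary of a handlebody is \textit{disk-busting} if its
complement in the boundary is incompressible.

Throughout, $M$ is a tunnel number one knot manifold with $b_1(M)=1$.
Thus $M$ is the union of $H[E]$ and a collar $\p M\times I$, where $H$
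is a genus two handlebody. Let $\phi:\pi_1M\to\mathbb{Z}$ be a
surjection. It is unique up to sign, and by duality it is non-zero on
$\pi_1\p M$. Let $M_n$ and $M_\infty$ be the associated cyclic covers,
and let $\tau$ generate the deck group of $M_\infty$.

As in \cite{MMZ2}, fix disks $D_1,D_2$ which cut $H$ into a ball, such
that $\phi$ is given on $\pi_1H$ by intersection number with $D_2$. The
pre-image $H_\infty\subset M_\infty$ of $H$ is then a chain of solid
tori $V_j=\tau^j V_0$, $j\in\mathbb{Z}$. Consecutive ones meet in a
lift of $D_2$, and a lift $D_1^j$ of $D_1$ is a meridian disk of $V_j$.
The group $\pi_1H_\infty$ is free on generators $x_j$ given by the
cores of the $V_j$.

Curves on $\p H$ are taken to meet $\p D_1\cup\p D_2$ minimally. If such
a curve lifts to $H_\infty$, its \textit{width} is the number of solid
tori $V_j$ met by a lift. We assume that $\p E$ meets $D_2$, as it must
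under Condition 1 below, and put
\[
k=\width(\p E)\geq 2.
\]
Let $E^j$ be the lift of $E$ whose boundary lies in
$V_j\cup\dots\cup V_{j+k-1}$, and let $\E_j=\{E^1,\dots,E^j\}$. For
$r\geq k$, let $H_r'$ be the genus $r$ handlebody
$V_1\cup\dots\cup V_r$, with thin collars of the lifts of $D_2$ at its
two ends removed. Set
\[
Y_r=H_r'[\E_{r-k+1}]\subset M_\infty,\qquad S_r=\p Y_r .
\]
If $n\geq r$, then the translates of $Y_r$ by powers of $\tau^n$ are
disjoint, so $Y_r$ embeds in $M_n$. We use the same names for the
images. When $n=r$, these are the objects $H_n'$, $Y_n$ and $S_n$ of
\cite{MMZ2}.

\begin{dfn}[\cite{MMZ2}]
Let $m\geq1$ and $r=m+k-1$. The disk $E$ satisfies the
\textit{$m$-lift condition} if:
\begin{enumerate}
\item $\p E$ is disk-busting in $H$;
\item $\p\E_m$ is disk-busting in $H_r'$;
\item for $1\leq i<m$, the family $\p\E_m-\p E^i$ is not disk-busting
in $H_r'$;
\item for $1\leq i<m$, some compressing disk $\Delta_i$ of $H_r'$
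misses $\p\E_m-\p E^i$ and has $[\p\Delta_i]$ outside the span of
$[\p E^{i+1}],\dots,[\p E^m]$ in $H_1(\p H_r';\mathbb{Q})$.
\end{enumerate}
\end{dfn}

The main theorem is the following.

\begin{thm}\label{cyclic}
Under the $m$-lift condition, $M_n$ is irreducible and large for every
$n\geq m+k-1$.
\end{thm}

Let $\mu,\lambda$ be simple closed curves forming a basis of
$\pi_1\p M$, with $\phi(\lambda)=0$, and put $b=|\phi(\mu)|>0$. Write
$M(p/q)$ for the Dehn filling along $\mu^p\lambda^q$. To define
$\width(\lambda)$, push $\lambda$ across the collar and off the
2-handle, so that it lies in $\p H-\p E$. Any curve obtained in this way
may be used.

\begin{thm}\label{surgery}
Assume the $m$-lift condition, and let
\[
n\geq\max\{m+k-1,\ \width(\lambda)+b-1\},\qquad |p|\geq2,\qquad (np,q)=1.
\]
Then $M(np/q)$ has an $n$-fold cyclic cover which is Haken.
\end{thm}

These contain Theorems 2.3 and 2.4 of \cite{MMZ2}, both of which also
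require $n\geq2k-2$. For example, the census computation reported there,
which we have not repeated, gives $k=5$ and $m=1$ for the manifold m340.
Its bound $n\geq8$ therefore becomes $n\geq5$.

Theorem \ref{cyclic} is proved in Section \ref{main}, using the single
surface $S_{m+k-1}$ for all $n$. Sections \ref{alln} and \ref{filling}
are needed only for Theorem \ref{surgery}. We first identify the
surfaces.

\begin{lem}\label{genus}
The curves $\p\E_{r-k+1}$ have connected complement in $\p H_r'$. Hence
$S_r$ is connected, of genus $k-1\geq1$.
\end{lem}

\begin{proof}
Since $b_1(M)=1$, we have $[\p E]\neq0$ in $H_1(H;\mathbb{Q})$. So
$[\p E^1]$ is a non-zero element of
$H_1(H_\infty;\mathbb{Q})\cong\mathbb{Q}[\tau^{\pm1}]$, and its
translates $[\p E^j]$ are linearly independent. The curves therefore do
not separate $\p H_r'$, and surgery along them leaves genus
$r-(r-k+1)$.
\end{proof}

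\section{Background on 1-relator groups and handle addition}

We use two classical results. The first is due to Magnus \cite{Mag}.

\begin{thm}[Freiheitssatz]\label{frei}
Let $w$ be a cyclically reduced word in $x_1,\dots,x_s$. Any subset of
these generators which omits a generator occurring in $w$ freely
generates a free subgroup of $\langle x_1,\dots,x_s\mid w\rangle$.
\end{thm}

The second is due to Przytycki and Jaco \cite{J}, in the form given by
Casson and Gordon \cite{CG}; see also \cite[Lemma 2]{FHW}.

\begin{thm}[Handle Addition Lemma]\label{handle}
Let $P$ be a compact, orientable, irreducible 3-manifold, let $\Sigma$
be a compact connected surface in a component of $\p P$ of genus at
least two, and let $\alpha$ be a simple closed curve in the interior of
$\Sigma$. Suppose that $\Sigma$ is compressible and $\Sigma-\alpha$ is
incompressible. Then attaching a 2-handle along $\alpha$ gives an
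irreducible manifold, in which the surface obtained from $\Sigma$ by
surgery along $\alpha$ is incompressible.
\end{thm}

We also use the Loop Theorem, the Kurosh subgroup theorem, and the
following consequence of the usual innermost disk argument.
\begin{itemize}
\item[$(*)$] Let $R$ be a two-sided incompressible surface, without
sphere components, properly embedded in a 3-manifold $P$. Then $P$ is
irreducible if and only if $P$ cut along $R$ is irreducible.
\end{itemize}

\section{Proof of Theorem \ref{cyclic}}\label{main}

The first lemma is the point of the paper. It does not use the $m$-lift
condition.

\begin{lem}\label{oneside}
If $S_r$ is incompressible in $Y_r$, then it is $\pi_1$-injective in
$M_\infty$, and essential in $M_n$ for every $n\geq r$.
\end{lem}

\begin{proof}
Represent $\p E^j$ by a cyclically reduced word $w_j$ in
$x_j,\dots,x_{j+k-1}$, so that the $w_j$ differ only by shifts of the
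subscripts. They are non-empty, since $[\p E^j]\neq0$. Let $x_{j+u}$ and
$x_{j+v}$ be the lowest and highest generators occurring in $w_j$, where
$0\leq u\leq v\leq k-1$. Put
\[
G_j=\langle x_{j+u},\dots,x_{j+v}\mid w_j\rangle ,
\]
and let $J_j$ be the free group on the generators common to $G_j$ and
$G_{j+1}$. These omit the lowest generator in $w_j$ and the highest in
$w_{j+1}$, so by Theorem \ref{frei}, $J_j$ injects into both groups.
Thus
\[
\pi_1M_\infty=\langle x_j\ (j\in\mathbb{Z})\mid w_j\ (j\in\mathbb{Z})\rangle
=\cdots *_{J_0}G_1*_{J_1}G_2*_{J_2}\cdots ,
\]
and the segment $G=G_1*_{J_1}\cdots *_{J_{r-k}}G_{r-k+1}$ injects into
$\pi_1M_\infty$. On the other hand,
\[
\pi_1Y_r=\langle x_1,\dots,x_r\mid w_1,\dots,w_{r-k+1}\rangle=G*\Phi ,
\]
where $\Phi$ is free on those of $x_1,\dots,x_r$, if any, which are not
among the generators of $G$.

By the Loop Theorem, $\pi_1S_r$ is a subgroup of $G*\Phi$. A closed
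orientable surface group of positive genus is neither free nor a
non-trivial free product, so by the Kurosh theorem it is conjugate into
$G$. Hence $\pi_1S_r$ injects into $\pi_1M_\infty$, which is a subgroup
of $\pi_1M_n$.

Finally, $\phi$ vanishes on $\pi_1S_r$. It does not vanish on the group
of any component of $\p M_n$, since that has finite index in
$\pi_1\p M$. So $S_r$ is not boundary parallel.
\end{proof}

\begin{lem}\label{inside}
If the $m$-lift condition holds and $r=m+k-1$, then $S_r$ is
incompressible in $Y_r$.
\end{lem}

\begin{proof}
Condition 4 holds for $i=m$ as well: take $\Delta_m=D_1^r$, which is
non-separating and misses $\p\E_{m-1}$. For $0\leq i\leq m$, let
\[
P_i=H_r'[E^{i+1},\dots,E^m],\qquad
\Sigma_i=\p P_i-\mathring N(\p\E_i).
\]
We show by downward induction that $P_i$ is irreducible and $\Sigma_i$
is incompressible in $P_i$. Condition 2 gives the case $i=m$, and the
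case $i=0$ gives the lemma.

Assume the statement for some $i\geq1$, and let
$\Sigma=\Sigma_i\cup N(\p E^i)$. By Lemma \ref{genus}, $\Sigma$ is
connected and $\p P_i$ has genus $k-1+i\geq2$. The curve $\p\Delta_i$
lies in $\Sigma$. If it bounded a disk there, the part of that disk
outside the 2-handles would express $[\p\Delta_i]$ as a combination of
$[\p E^{i+1}],\dots,[\p E^m]$ in $H_1(\p H_r';\mathbb{Q})$, contrary to
Condition 4. So $\Delta_i$ compresses $\Sigma$. Theorem \ref{handle},
with $\alpha=\p E^i$, now gives the statement for $i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Lemmas \ref{inside} and \ref{oneside}, $S_{m+k-1}$ is essential in
$M_n$ for every $n\geq m+k-1$.

By Condition 1 and Theorem \ref{handle}, $M$ is irreducible. Let
$R\subset M$ be an incompressible surface dual to $\phi$, without sphere
components. Its pre-image in $M_n$ is incompressible, and cuts $M_n$
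into copies of $M$ cut along $R$. Applying $(*)$ in $M$ and then in
$M_n$ shows that $M_n$ is irreducible.
\end{proof}

\noindent\textit{Remark.} It also follows that the $m$-lift condition
forces $M$ to be non-fibered. Otherwise $\pi_1M_\infty$ would be free,
and could not contain $\pi_1S_{m+k-1}$.

\section{Proof that $S_n$ is essential in $M_n$}\label{alln}

For Dehn filling we need a surface long enough to carry lifts of
$\lambda$.

\begin{lem}\label{overlap}
If the $m$-lift condition holds and $n\geq m+k-1$, then $S_n$ is
essential in $M_n$.
\end{lem}

\begin{proof}
By Lemmas \ref{oneside} and \ref{inside}, it is enough to show that if
$Y_n$ has incompressible boundary, then so does $Y=Y_{n+1}$.

First, $Y$ is irreducible. Indeed, a sphere in its interior bounds a
ball in $M_{n+1}$. Since $\p Y$ is connected, so is $M_{n+1}-Y$. This
set misses the sphere and contains $\p M_{n+1}$, so it misses the ball.

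Suppose $\Delta$ compresses $\p Y$ in $Y$. Then $\pi_1Y$ acts, with
trivial edge stabilizers, on the tree dual to the lifts of $\Delta$ in
the universal cover. There is no global fixed vertex: if there were,
$\Delta$ would cut off a simply connected manifold with boundary of
positive genus, which is impossible.

Shrink $Y_n$ and $\tau Y_n$ slightly, so that they lie in the interior
of $Y$. By Lemma \ref{oneside} their boundaries are incompressible in
$Y$. As $Y$ is irreducible, $\Delta$ can be isotoped off either one of
them. So each of the subgroups $\langle x_1,\dots,x_n\rangle$ and
$\langle x_2,\dots,x_{n+1}\rangle$ of $\pi_1Y$ fixes a vertex. Both
contain $x_2$. Moreover $x_2\neq1$, because the $x_j$ are conjugate in
$\pi_1M$ and generate the non-trivial group $\pi_1M_\infty$. Thus $x_2$
fixes no edge, and the two vertices coincide. Then $\pi_1Y$ fixes this
vertex, a contradiction.
\end{proof}

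\section{Proof of Theorem \ref{surgery}}\label{filling}

The next lemma is a version of \cite[Theorem 2.4.3]{CGLS} for several
tori. The standard cut-and-paste argument fills them all at once, and
gives irreducibility too.

\begin{lem}\label{fill}
Let $X\not\cong T^2\times I$ be a compact, connected, orientable,
irreducible 3-manifold with incompressible boundary, whose boundary
components are a surface $S$ and tori $T_1,\dots,T_c$. Suppose there are
disjoint, properly embedded annuli $A_1,\dots,A_c$, where $A_j$ joins
$S$ to an essential curve $\lambda_j\subset T_j$. Fill each $T_j$ along
a slope whose intersection number with $\lambda_j$ is $d_j\geq2$. Then
the resulting manifold $\widehat X$ is irreducible and has
incompressible boundary.
\end{lem}

\begin{proof}
Let $U_j\cong T^2\times I$ be a regular neighborhood of $A_j\cup T_j$.
Its frontier $B_j$ and the surface $U_j\cap S$ are annuli, with cores
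parallel to $\lambda_j$. The surface $B=\bigcup B_j$ is incompressible
in $X$, so $X'=\overline{X-\bigcup U_j}$ is irreducible by $(*)$.
Filling turns $U_j$ into a solid torus $\widehat U_j$, around which both
annuli wind $d_j$ times. Hence $B$ is incompressible in $\widehat X$,
and $\widehat X$ is irreducible by $(*)$.

Suppose $S$ compresses in $\widehat X$, and choose a compressing disk
$\Delta$ meeting $B$ transversely in as few components as possible. It
does meet $B$, since $S$ is incompressible in $X$ and $U_j\cap S$ is
incompressible in $\widehat U_j$. Every component of $\Delta\cap B$ is a
spanning arc of some $B_j$; otherwise surgery on $\Delta$ along an
innermost or outermost disk in $B$ would give a compressing disk with
fewer intersections. An outermost arc in $\Delta$, lying in $B_j$ say,
cuts off a disk $\Delta'$ contained in $\widehat U_j$ or in $X'$.

In the first case $\p\Delta'$ crosses the core of $B_j$ exactly once,
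contradicting $d_j\geq2$. In the second, $Z=U_j\cup N(\Delta')$ is
homeomorphic to $T^2\times I$, and its frontier in $X$ is a disk with
boundary on $S$. Since $X$ is irreducible and $S$ is incompressible,
this disk cuts a ball off $X$. The ball is not $Z$, so
$X\cong Z\cong T^2\times I$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
The boundary of $M_n$ consists of $c=\gcd(n,b)$ tori, which $\tau$
permutes cyclically. The group of each has basis $\mu^{n/c},\lambda$. So
$\mu^{np}\lambda^q$ lifts to each torus, as a slope whose intersection
number with a lift of $\lambda$ is $c|p|\geq2$. Filling $M_n$ along
these slopes gives an $n$-fold cyclic cover $\widehat M_n$ of $M(np/q)$.

Let $X=\overline{M_n-Y_n}$. By Theorem \ref{cyclic}, Lemma
\ref{overlap} and $(*)$, both $X$ and $Y_n$ are irreducible, $S_n$ is
incompressible in both, and $X\not\cong T^2\times I$. The tori of
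$\p M_n$ are incompressible, because $M_n$ is irreducible and, being
large, is not a solid torus.

Let $A=\lambda\times I$ be the annulus in the collar of $M$ which joins
$\p M$ to the chosen copy of $\lambda$ in $\p H-N(\p E)$. Put
$\ell=\width(\lambda)$, and let $A_j$ be the lift of $A$ whose inner
boundary curve lies in $V_j\cup\dots\cup V_{j+\ell-1}$. For
$1\leq j\leq c$ we have $j+\ell-1\leq b+\ell-1\leq n$, so this curve
lies in $S_n$. Thus $A_1,\dots,A_c$ project to disjoint annuli in $X$,
joining $S_n$ to lifts of $\lambda$, one on each torus of $\p M_n$.

By Lemma \ref{fill}, $\widehat M_n=\widehat X\cup_{S_n}Y_n$ is a union
of two irreducible manifolds along a surface of positive genus which is
incompressible in both. Hence $\widehat M_n$ is Haken.
\end{proof}

\end{document}
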